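\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\Co}{\mathbf{C}}
\newcommand{\J}{J_{\lambda,\Co}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the capillary isoperimetric inequality]
{A short proof of the capillary isoperimetric inequality outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusco, Julin, Morini and Pratelli proved that, for every contact angle, a drop lying outside a convex set has at least the capillary energy of a spherical cap of equal volume resting on a hyperplane, and they found all cases of equality. We give a short proof of their full statement which uses no partial differential equation and no regularity theory for minimizers. We cut the drop along finitely many hyperplanes, pair each piece with a convex subset of the unit ball of the same volume, and add up the resulting Wulff inequalities.
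\end{abstract}

\maketitle

\section{Introduction}

Fix $N\geq2$, $\lambda\in(-1,1)$ and a closed convex set $\Co\subset\R^N$. The capillary energy of a set $E\subset\R^N\setminus\Co$ of finite perimeter and finite volume is
\[
\J(E):=P(E;\R^N\setminus\Co)-\lambda W(E)\,.
\]
Here $P(E;G)=\Ha(\pa^*E\cap G)$, where $\pa^*E$ is the reduced boundary, and $W(E)$ is the wetted area. If $\Co$ has interior points, then $W(E):=\Ha(\pa^*E\cap\Co)$. Otherwise $\Co$ lies in a hyperplane and can be wetted from both sides, and
\[
W(E):=\int_\Co\big(\mathrm{Tr}^+\chi_E+\mathrm{Tr}^-\chi_E\big)\,d\Ha\,,
\]
where $\mathrm{Tr}^\pm$ are the one-sided traces on that hyperplane.

To describe the optimal drops, let $B$ be the open unit ball and, for a unit vector $\nu$ and $t\in\R$, put
\[
B^t_\nu:=\{\xi\in B:\ \xi\cdot\nu>t\}\,,\qquad B^t:=B^t_{e_N}\,.
\]
A \emph{$\lambda$-cap} is a set of the form $x_0+rB^\lambda_\nu$ with $r>0$, and its \emph{base} is the flat part of its boundary. Let $\mathbf H:=\{x\cdot e_N\leq\lambda\}$, and let $B^\lambda[m]\subset\R^N\setminus\mathbf H$ be a $\lambda$-cap of volume $m$ with base on $\pa\mathbf H$. The divergence theorem for the field $x$ gives $J_{\lambda,\mathbf H}(B^\lambda)=N|B^\lambda|$, so that by scaling
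\[
J_{\lambda,\mathbf H}(B^\lambda[m])=N|B^\lambda|^{\frac1N}m^{\frac{N-1}N}\,.
\]
The purpose of this note is to give a simple proof of the following result of Fusco, Julin, Morini and Pratelli \cite[Theorem~1.1]{FJMP}.

\begin{theorem}\label{thm:main}
Let $\lambda\in(-1,1)$, let $\Co\subset\R^N$ be closed and convex, and let $E\subset\R^N\setminus\Co$ have finite perimeter and volume $m\in(0,\infty)$. Then
\begin{equation}\label{eq:main}
\J(E)\geq J_{\lambda,\mathbf H}(B^\lambda[m])\,.
\end{equation}
Equality holds if and only if $E$ is, up to a null set, a $\lambda$-cap whose base is contained in $\pa\Co$.
\end{theorem}

For $\lambda=0$ the inequality is due to Choe, Ghomi and Ritor\'e \cite{CGR}, and its equality cases for nonsmooth $\Co$ to Fusco and Morini \cite{FM}. Liu, Wang and Weng \cite{LWW} reproved it by Cabr\'e's ABP method \cite{Cabre}. General contact angles were treated by the ABP method, first outside cylinders \cite{FJM} and then outside all convex sets \cite{FJMP}. The proof in \cite{FJMP} combines a Neumann problem on a domain with corners, a delicate estimate for the measure of a union of subdifferentials, and smooth approximations of $E$ and $\Co$. For the equality cases it also needs the regularity of minimizers and a passage to the limit in the Neumann problems.

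The shortest proof of \eqref{eq:main} that we know in the literature is the recent one of Anastasi, Julin and Morini \cite{AJM}, which also covers anisotropic energies. They adapt the Neumann problem to $\Co$ in such a way that the measure estimate becomes an elementary inclusion. Their argument still requires boundary regularity, viscosity conditions along the contact line and the approximation lemma of \cite{FJMP}, and it does not address equality. In the plane and for $\lambda\leq0$, Carrero, Quaas and Zuniga \cite{CQZ} obtain the inequality and its equality cases by applying the Wulff inequality to a suitable enlargement of the drop.

Our proof works directly with the given sets $E$ and $\Co$, which are never smoothed or truncated, and a single estimate yields both the inequality and the equality cases. Apart from standard facts on reduced boundaries and convex sets, the only result we use without proof is the classical Wulff theorem in $\R^N$, in which there is no obstacle.

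\subsection{Outline of the proof}

Suppose that $|E|=|B^\lambda|$ and that $\Co$ is a polyhedron $\{x:\,x\cdot\nu_i\leq b_i\text{ for }i=1,\dots,k\}$ with $|\nu_i|=1$. Cut $E$ into pieces $E_i$ according to which of the numbers $x\cdot\nu_i-b_i$ is largest. Then $E_i$ wets only the $i$-th face, and the interface between $E_i$ and $E_j$ is orthogonal to $\nu_j-\nu_i$.

Next remove from $B$ a polyhedron $\{\xi:\,\xi\cdot\nu_i\leq t_i\text{ for }i=1,\dots,k\}$ with the same normals, and cut what is left into convex pieces $K_i$ by the same rule. The numbers $t_i$ can be chosen so that $|K_i|=|E_i|$ for every $i$. Apply to $E_i$ the Wulff inequality with Wulff shape $K_i$ and sum over $i$. Since corresponding interfaces are parallel, their total contribution is nonpositive, and we obtain
\[
N|E|\leq P(E;\R^N\setminus\Co)-\sum_i t_i\,\Ha(\pa^*E_i\cap\Co)\,.
\]
The union of the $K_i$ has volume $|B^\lambda|$ and contains, up to a null set, each of the caps $B^{t_i}_{\nu_i}$. Hence $t_i\geq\lambda$, and \eqref{eq:main} follows. Moreover $t_i=\lambda$ only if the $i$-th cap fills the whole union, so in the case of equality only one face is wetted. For a general $\Co$ we cut $E$ by means of a large finite family of supporting hyperplanes.

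Several of these ideas have earlier sources. Cutting two sets by parallel hyperplanes into parts of matching volumes is the device of Hadwiger and Ohmann \cite{HO} for the Brunn--Minkowski inequality. The existence of the $t_i$ is a basic fact of semi-discrete optimal transport, see Aurenhammer, Hoffmann and Aronov \cite{AHA}. The view of a cap as a Wulff shape goes back to Winterbottom \cite{W}, see also \cite{KS}. Finally, we owe to \cite[Lemma~3.1]{AJM} the observation that pairing the slopes $\xi$ with the normals of $\Co$, rather than with its points, produces a set of slopes which contains an entire cap. Lemma~\ref{lem:caps} below is a discrete relative of that lemma. Our contribution is the matched decomposition of the drop and of the ball, with the summation and the rigidity argument based on it.

\section{Preliminaries}

In this section we recall the Wulff theorem and describe the partitions that we use. We write $\nu_F$ for the outer unit normal of a set $F$ of finite perimeter. By De Giorgi's theorem \cite[Theorem~3.59]{AFP}, the blow-up of $F$ at a point $x\in\pa^*F$ is the half-space $\{y\cdot\nu_F(x)<0\}$.

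\subsection{The Wulff inequality}

The support function of a bounded convex set $K$ is $h_K(n):=\sup_{\xi\in K}\xi\cdot n$.

\begin{theorem}[Wulff theorem, see \cite{FoMu,FMP}]\label{thm:wulff}
Let $K\subset\R^N$ be nonempty, bounded, open and convex, and let $F$ be a set of finite perimeter with $|F|=|K|$. Then
\[
\int_{\pa^*F}h_K(\nu_F)\,d\Ha\geq N|F|\,,
\]
with equality only if $F$ is a translate of $K$ up to a null set.
\end{theorem}

The usual statement assumes that $0\in K$. This is no restriction: translating $K$ does not change the integral, because $\int_{\pa^*F}\nu_F\,d\Ha=0$.

\subsection{Polyhedral cells and slicings}

Given distinct unit vectors $\nu_1,\dots,\nu_k$ and $b\in\R^k$, we define the cells
\[
L_i(b):=\{x\in\R^N:\ x\cdot\nu_i-b_i>x\cdot\nu_j-b_j\ \text{ for all }j\neq i\}\,.
\]
They are open, convex and disjoint, and they cover $\R^N$ up to a null set. For $i\neq j$ set $n_{ij}:=(\nu_j-\nu_i)/|\nu_j-\nu_i|$. Whatever $b$ is, the cells $L_i(b)$ and $L_j(b)$ are separated by a hyperplane with normal $n_{ij}$:
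\begin{equation}\label{eq:sep}
x\cdot n_{ij}<\frac{b_j-b_i}{|\nu_j-\nu_i|}<y\cdot n_{ij}\qquad\text{for all }x\in L_i(b),\ y\in L_j(b)\,.
\end{equation}

\begin{definition}
A \emph{slicing} of $E$ with directions $\nu_1,\dots,\nu_k$ is a family $E_1,\dots,E_k$ of sets of finite perimeter and positive volume, whose union is $E$ up to a null set, and for which there is $b\in\R^k$ with $E_i\subset L_i(b)$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:structure}
Given a slicing of $E$, $\Ha$-almost every point $x\in\pa^*E\cup\bigcup_i\pa^*E_i$ is of one of the following two types:
\begin{itemize}
\item[(a)] $x$ lies in $\pa^*E$ and in exactly one $\pa^*E_i$, and $\nu_{E_i}(x)=\nu_E(x)$;
\item[(b)] $E$ has density $1$ at $x$, the point $x$ lies in $\pa^*E_i$ and $\pa^*E_j$ for exactly two indices $i\neq j$, and $\nu_{E_i}(x)=-\nu_{E_j}(x)=n_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
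In a finite partition of $\R^N$ into sets of finite perimeter, $\Ha$-almost every point either is a point of density $1$ of one of the sets, or lies in the reduced boundaries of exactly two of them \cite[Theorem~4.17]{AFP}. In the second case the two blow-ups are disjoint half-spaces, so the normals are opposite. We apply this to $\R^N\setminus E,E_1,\dots,E_k$, and it only remains to identify the normal in (b). A point of $\pa^*E_i\cap\pa^*E_j$ lies on the separating hyperplane in \eqref{eq:sep}. The blow-up of $E_i$ at such a point is therefore contained in $\{y\cdot n_{ij}\leq0\}$, which forces $\nu_{E_i}=n_{ij}$.
\end{proof}

The next lemma is a case of the theorem on power diagrams with prescribed volumes \cite{AHA}. We include the standard variational proof.

\begin{lemma}\label{lem:volumes}
Let $\nu_1,\dots,\nu_k$ be distinct unit vectors and let $m_1,\dots,m_k>0$ satisfy $\sum_im_i<|B|$. Then there is $t\in\R^k$ such that the open convex sets
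\begin{equation}\label{eq:Ki}
K_i:=B^{t_i}_{\nu_i}\cap L_i(t)
\end{equation}
satisfy $|K_i|=m_i$ for all $i$.
\end{lemma}

\begin{proof}
Consider the continuous function
\[
f(t):=\int_B\max\{0,\ \xi\cdot\nu_1-t_1,\dots,\xi\cdot\nu_k-t_k\}\,d\xi+\sum_im_it_i\,.
\]
With $s:=\max\{0,-t_1,\dots,-t_k\}$, the integrand is at least $s-1$, and so
\[
f(t)\geq-|B|+\Big(|B|-\sum_im_i\Big)s+\sum_im_i(t_i+s)\,.
\]
Since $s\geq0$ and $t_i+s\geq0$, the sublevel sets of $f$ are bounded, and $f$ has a minimum point. For fixed $t$ and almost every $\xi$, the maximum in the integrand is attained by only one entry, and this entry is $\xi\cdot\nu_i-t_i$ exactly when $\xi\in K_i$. By dominated convergence $\pa f/\pa t_i=m_i-|K_i|$, and this derivative vanishes at the minimum point.
\end{proof}

\section{The main estimate}

We now bound the energy in terms of an arbitrary slicing. The convexity of $\Co$ is not used in this section. It will serve later to make the last term in \eqref{eq:key} small. We denote by $\omega_{N-1}$ the volume of the unit ball of $\R^{N-1}$, and we set
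\[
\kappa:=\int_{B^\lambda}\xi\cdot e_N\,d\xi=\frac{\omega_{N-1}}{N+1}(1-\lambda^2)^{\frac{N+1}2}>0\,,\qquad c:=\frac{\kappa}{2\omega_{N-1}}\,.
\]

\begin{theorem}\label{thm:key}
Let $|E|=|B^\lambda|$, let $E_1,\dots,E_k$ be a slicing of $E$ with directions $\nu_1,\dots,\nu_k$, and put $\Gamma_i:=\pa^*E_i\cap\Co$. Then there is $v\in\R^N$ such that
\begin{equation}\label{eq:key}
N|E|\leq P(E;\R^N\setminus\Co)-\sum_i\big(\lambda+c|\nu_i-v|\big)\Ha(\Gamma_i)+\sum_i\int_{\Gamma_i}|\nu_{E_i}+\nu_i|\,d\Ha\,.
\end{equation}
\end{theorem}

The number $\lambda$ enters through the following comparison of volumes. The term containing $v$ is needed only for the equality cases.

\begin{lemma}\label{lem:caps}
If the sets \eqref{eq:Ki} satisfy $\sum_i|K_i|=|B^\lambda|$, then there is $v\in\R^N$ such that
\[
t_i\geq\lambda+c|\nu_i-v|\qquad\text{for all }i\,.
\]
\end{lemma}

\begin{proof}
The set $U:=\bigcup_iB^{t_i}_{\nu_i}=\{\xi\in B:\,\max_i(\xi\cdot\nu_i-t_i)>0\}$ is, up to a null set, the disjoint union of the $K_i$. Thus $|B^{t_i}|\leq|U|=|B^\lambda|$, which gives $t_i\geq\lambda$.

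Now let $v:=\kappa^{-1}\int_U\xi\,d\xi$. The sets $U$ and $B^\lambda_{\nu_i}$ both have volume $|B^\lambda|$ and both contain $B^{t_i}_{\nu_i}$. Therefore
\[
\kappa|\nu_i-v|=\bigg|\int_{B^\lambda_{\nu_i}}\xi\,d\xi-\int_U\xi\,d\xi\bigg|
\leq|B^\lambda_{\nu_i}\triangle U|\leq2\big(|B^\lambda|-|B^{t_i}|\big)\leq2\omega_{N-1}(t_i-\lambda)\,.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:key}]
Let $t$ and $K_i$ be given by Lemma~\ref{lem:volumes} with $m_i=|E_i|$, and write $h_i:=h_{K_i}$. For every unit vector $n$ and all $i\neq j$ we have
\begin{equation}\label{eq:three}
h_i(n)\leq1\,,\qquad h_i(n_{ij})+h_j(-n_{ij})\leq0\,,\qquad h_i(n)\leq|n+\nu_i|-t_i\,.
\end{equation}
The first bound holds because $K_i\subset B$. The second is \eqref{eq:sep} with $b=t$. The third follows from $\xi\cdot n=\xi\cdot(n+\nu_i)-\xi\cdot\nu_i$ and $K_i\subset B^{t_i}_{\nu_i}$.

Since $|K_i|=|E_i|$, Theorem~\ref{thm:wulff} gives
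\[
N|E|=\sum_iN|E_i|\leq\sum_i\int_{\pa^*E_i\setminus\Co}h_i(\nu_{E_i})\,d\Ha+\sum_i\int_{\Gamma_i}h_i(\nu_{E_i})\,d\Ha\,.
\]
We estimate the first sum of integrals by Lemma~\ref{lem:structure}. By the first two bounds in \eqref{eq:three}, a point of type (a) contributes at most $1$, and the two contributions of a point of type (b) add up to at most $0$. So this sum is at most $P(E;\R^N\setminus\Co)$. Using the third bound on $\Gamma_i$, we get
\[
N|E|\leq P(E;\R^N\setminus\Co)-\sum_it_i\,\Ha(\Gamma_i)+\sum_i\int_{\Gamma_i}|\nu_{E_i}+\nu_i|\,d\Ha\,,
\]
and \eqref{eq:key} follows from Lemma~\ref{lem:caps}.
\end{proof}

\section{The isoperimetric inequality and its equality cases}

It remains to choose a slicing whose directions are close to the normals of $\Co$ on the wetted region.

\begin{lemma}\label{lem:slicing}
Let $\Co$ and $E$ be as in Theorem~\ref{thm:main}, and let $\eps>0$. Then $E$ has a slicing such that the sets $\Gamma_i=\pa^*E_i\cap\Co$ satisfy
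\begin{equation}\label{eq:slicing}
\sum_i\Ha(\Gamma_i)=W(E)\qquad\text{and}\qquad\sum_i\int_{\Gamma_i}|\nu_{E_i}+\nu_i|\,d\Ha\leq\eps\,.
\end{equation}
\end{lemma}

\begin{proof}
We take $E_i:=E\cap L_i(b)$ for suitable $\nu_i$ and $b$. These sets have finite perimeter, being intersections of $E$ with finitely many half-spaces. We discard the indices with $|E_i|=0$. This does not change the sums in \eqref{eq:slicing} and can only enlarge the other cells, so the remaining sets form a slicing.

If $\Co$ lies in a hyperplane $\Pi=\{x\cdot\nu=\beta\}$, take $\nu_1=\nu$, $\nu_2=-\nu$ and $b=(\beta,-\beta)$, so that the cells are the two sides of $\Pi$. The trace of $\chi_E$ from the side $L_i(b)$ is $\Ha$-almost everywhere the characteristic function of $\pa^*E_i\cap\Pi$, and $\nu_{E_i}=-\nu_i$ on this set. This gives \eqref{eq:slicing}.

Assume now that $\Co$ has interior points, and let $\Gamma:=\pa^*E\cap\Co\subset\pa\Co$. As $\Co$ has positive density at each of its points, it contains no point of type (b). Hence for any slicing the $\Gamma_i$ partition $\Gamma$, and $\nu_{E_i}=\nu_E$ on $\Gamma_i$, up to $\Ha$-null sets. This gives the identity in \eqref{eq:slicing}. Since $\pa\Co$ is locally the graph of a convex function, $\Co$ has a unique outer unit normal $\nu_\Co(x)$ at $\Ha$-almost every $x\in\Gamma$. At such a point the blow-ups of $\Co$ and $E$ are disjoint half-spaces, so $\nu_E(x)=-\nu_\Co(x)$.

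Choose a dense sequence $(x_i)$ in $\pa\Co$ and an outer unit normal $\nu_i$ to $\Co$ at each $x_i$. Put
\[
b_i:=x_i\cdot\nu_i=\max_{y\in\Co}y\cdot\nu_i\,,\qquad d_k(x):=\max_{i\leq k}\,(x\cdot\nu_i-b_i)\,.
\]
For $x\in\pa\Co$ we have $-\min_{i\leq k}|x-x_i|\leq d_k(x)\leq0$, so $d_k(x)\to0$. At the points where $\nu_\Co(x)$ is unique, define
\[
\theta_k(x):=\max\big\{|\nu_i-\nu_\Co(x)|:\ i\leq k,\ x\cdot\nu_i-b_i=d_k(x)\big\}\leq2\,.
\]
Then $\theta_k(x)\to0$. Indeed, if the index $i_k$ realizes $\theta_k(x)$, then $(y-x)\cdot\nu_{i_k}\leq-d_k(x)$ for all $y\in\Co$. So every limit point of $(\nu_{i_k})$ is an outer unit normal at $x$, and hence equals $\nu_\Co(x)$.

By dominated convergence we can fix $k$ with $\int_\Gamma\theta_k\,d\Ha\leq\eps$. We slice $E$ using the pairs $(\nu_i,b_i)$ with $i\leq k$, omitting repetitions. The directions are then distinct, because $\nu_i$ determines $b_i$. On $\Gamma_i\subset\overline{L_i(b)}$ we have $x\cdot\nu_i-b_i=d_k(x)$, and so $|\nu_{E_i}+\nu_i|=|\nu_i-\nu_\Co|\leq\theta_k$ almost everywhere on $\Gamma_i$. This gives the inequality in \eqref{eq:slicing}.
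\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
After a dilation of $E$ and $\Co$ we have $|E|=|B^\lambda|$, and \eqref{eq:main} reads $\J(E)\geq N|E|$. Given $\eps>0$, we apply Theorem~\ref{thm:key} to the slicing of Lemma~\ref{lem:slicing} and obtain
\begin{equation}\label{eq:final}
N|E|+c\sum_i|\nu_i-v|\,\Ha(\Gamma_i)\leq\J(E)+\eps\,.
\end{equation}
Since $\eps$ is arbitrary, \eqref{eq:main} follows.

Assume now that $\J(E)=N|E|$, and let $\Gamma:=\pa^*E\cap\Co$. By \eqref{eq:final}, \eqref{eq:slicing} and the triangle inequality,
\[
\sum_i\int_{\Gamma_i}|\nu_{E_i}+v|\,d\Ha\leq(1+c^{-1})\eps\,.
\]
A point of $\Co$ of type (a) contributes $|\nu_E+v|$ to the left-hand side. A point of $\Co$ of type (b) contributes $|n_{ij}+v|+|n_{ij}-v|\geq2$, and by the identity in \eqref{eq:slicing} these points have total measure $\frac12(W(E)-\Ha(\Gamma))$. Hence
\[
\inf_{w\in\R^N}\int_\Gamma|\nu_E+w|\,d\Ha+\big(W(E)-\Ha(\Gamma)\big)\leq(1+c^{-1})\eps\,.
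\]
Both terms on the left are nonnegative and independent of $\eps$, so they vanish. Thus $W(E)=\Ha(\Gamma)$, and there is a unit vector $e$ such that $\nu_E=-e$ at $\Ha$-almost every point of $\Gamma$. (If $\Ha(\Gamma)=0$, any $e$ will do.)

Let $K:=B^\lambda_e$. Since $h_K\leq1$ on unit vectors and $h_K(-e)=-\lambda$, Theorem~\ref{thm:wulff} gives
\[
N|E|\leq\int_{\pa^*E}h_K(\nu_E)\,d\Ha\leq P(E;\R^N\setminus\Co)-\lambda\Ha(\Gamma)=\J(E)=N|E|\,.
\]
Equality in the first step shows that $E=x_0+B^\lambda_e$ up to a null set, for some $x_0$. Equality in the second step shows that $h_K(\nu_E)=1$ almost everywhere on $\pa^*E\setminus\Co$. On the base of the cap, however, $h_K(\nu_E)=-\lambda<1$. So almost every point of the base lies in $\Co$, and since $\Co$ is closed the whole base does. It follows that
\begin{equation}\label{eq:below}
\Co\subset\{x:\ (x-x_0)\cdot e\leq\lambda\}\,.
\end{equation}
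Indeed, if a point of $\Co$ were outside this half-space, the convex hull of that point and the base would be a subset of $\Co$ meeting $E$ in positive volume. By \eqref{eq:below}, the base is contained in $\pa\Co$.

Conversely, suppose that $E=x_0+B^\lambda_e$ up to a null set and that the base lies in $\pa\Co$. Then \eqref{eq:below} holds for the same reason. The spherical part of the boundary of the cap thus lies outside $\Co$, while $W(E)$ is the area of the base. Hence $\J(E)=J_{\lambda,\mathbf H}(B^\lambda)$.
\end{proof}

\end{document}
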